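\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sJ}{\mathsf{J}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\subjclass{03C57, 03D55, 06A05}
\keywords{computable structures, scattered linear order, bi-embeddability, degree of categoricity}
\title{Degrees of bi-embeddable categoricity of linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazhenov, Rossegger, and Zubkov determined how many jumps are needed to compute embeddings between bi-embeddable linear orders of finite rank. We determine the bi-embeddable categoricity spectrum of every computable linear order. Every computable scattered order has a degree of bi-embeddable categoricity. It is $\mathbf 0^{(2n-1)}$ for finite rank $n\geq 1$ and $\mathbf 0^{(\lambda)}$ for limit rank $\lambda$. For infinite successor rank $\lambda+n$ the rank does not determine the degree: it is either $\mathbf 0^{(\lambda+2n-1)}$ or $\mathbf 0^{(\lambda+2n)}$, both values occur, and an order-theoretic condition tells them apart. The spectrum of a non-scattered order consists of the degrees that are high for paths.
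\end{abstract}

\maketitle

\section{Introduction}

Two computable copies of a structure need not be computably isomorphic, and a basic task of computable structure theory is to measure how complicated the isomorphisms must be. For well-orders this is well understood. Ash~\cite{Ash86} found the exact hyperarithmetic level at which a computable ordinal becomes categorical, and Bazhenov~\cite{Baz16} showed that every computable ordinal has a degree of categoricity. The answer depends only on the leading exponent of the ordinal.

Arbitrary linear orders resemble ordinals once isomorphism is replaced by \emph{bi-embeddability}. We write $A\emb B$ if $A$ embeds into $B$, and $A\approx B$ if each embeds into the other. Laver~\cite{Lav71} proved that countable linear orders are well-quasi-ordered by $\emb$, and Montalb\'an~\cite{Mon05} proved that every hyperarithmetic linear order is bi-embeddable with a computable one. The complexity of the embeddings involved is measured by the following notions, see~\cite{BFRS21,BRZ20}.

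\begin{definition}
The \emph{b.e.\ categoricity spectrum} of a computable structure $L$ is the set of Turing degrees that compute an embedding $A\emb B$ for all computable $A,B\approx L$. Its least element, if there is one, is the \emph{degree of b.e.\ categoricity} of $L$. The structure $L$ is \emph{relatively $\Delta^0_\xi$ b.e.\ categorical} if for every $A\approx L$ there are embeddings in both directions that are $\Delta^0_\xi$ relative to $A\oplus L$.
\end{definition}

Bazhenov, Rossegger, and Zubkov~\cite{BRZ20} showed that a computable scattered order of finite rank $n\geq 1$ is relatively $\Delta^0_{2n}$ b.e.\ categorical, and that $\mathbf 0^{(2n-2)}$ is not in its spectrum. Their results leave open the infinite ranks and, even for finite rank, whether the spectrum has a least element. They also showed that a computable superatomic Boolean algebra of infinite rank $\alpha$ has degree of b.e.\ categoricity $\mathbf 0^{(2\alpha)}$. This suggests the same formula for scattered orders.

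In this article we settle all ranks, and the suggested formula turns out to be false. By \emph{rank} we mean the least $\alpha$ for which the $\alpha$-th condensation is finite. Among the orders of each infinite successor rank we single out the \emph{slim} ones (Definition~\ref{def:slim}). For an infinite scattered order $L$ of rank $\lambda+n$, where $\lambda$ is zero or a limit ordinal and $n\in\omega$, put
\[
d(L)=\begin{cases}
2n-1, & \text{if } \lambda=0,\\
\lambda+2n-1, & \text{if } \lambda>0,\ n\geq 1, \text{ and } L \text{ is slim},\\
\lambda+2n, & \text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Every infinite computable scattered linear order $L$ has degree of b.e.\ categoricity $\mathbf 0^{(d(L))}$. Moreover, $L$ is relatively $\Delta^0_{1+d(L)}$ b.e.\ categorical, and there are computable $A,G\approx L$ such that every embedding of $A$ into $G$ computes $\mathbf 0^{(d(L))}$.
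\end{theorem}

For example, let $N=\dots+\omega^3+\omega^2+\omega$. Both $N\cdot\omega$ and $\omega^{\omega+1}$ have rank $\omega+1$, but their degrees are $\mathbf 0^{(\omega+1)}$ and $\mathbf 0^{(\omega+2)}$, respectively. Informally, a closed interval in a bi-embeddable copy of $N\cdot\omega$ fails to be well-ordered at only finitely many cuts. Each of these can be located with finitely many jumps, and counting them bounds the number of $\omega$-blocks. In an ordinal there is no such shortcut.

Following Calvert, Franklin, and Turetsky~\cite{CFT23}, call a degree \emph{high for paths} if it computes a path through every ill-founded computable subtree of $\omega^{<\omega}$. With a short argument for non-scattered orders, the classification is complete.

\begin{corollary}\label{cor:all}
\begin{enumerate}
\item The b.e.\ categoricity spectrum of a computable non-scattered linear order is the set of degrees that are high for paths.
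\item The degrees of b.e.\ categoricity of linear orders are exactly $\mathbf 0$, the degrees $\mathbf 0^{(2n-1)}$ for $1\leq n<\omega$, and the degrees $\mathbf 0^{(\xi)}$ for all infinite computable $\xi$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:upper} proves the upper bounds, where the main work is to save one jump for slim orders. Section~\ref{sec:lower} proves the lower bounds. There we combine two ideas from~\cite{BRZ20}, padding an indecomposable summand and coding by domination, with a new jump inversion theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ranks and ideals}

All orders are countable. We write $X^*$ for the reverse of $X$, $X\cdot Y$ for the sum of $Y$ copies of $X$, and $\#$ for the natural sum of ordinals. An \emph{interval} is always a closed interval $[x,y]$. A \emph{subinterval} of a set is an interval contained in it.

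Let $F^\delta$ be the $\delta$-block relation. Thus $F^0$ is equality, $xF^{\delta+1}y$ holds if the interval between $x$ and $y$ meets finitely many $F^\delta$-classes, and unions are taken at limits. The \emph{rank} $\rk(X)$ of a scattered order is the least $\delta$ such that $X/F^\delta$ is finite. This is the $VD^*$-rank of~\cite{BRZ20}, and it is a computable ordinal if $X$ is computable. We freely use the following standard facts, see~\cite{Ros82}. For $\delta\geq 1$ and $x\leq y$, we have $xF^\delta y$ if and only if $\rk[x,y]<\delta$. If $X\emb Y$, then $X/F^\delta\emb Y/F^\delta$. Finally, $(X/F^\delta)/F^\epsilon\cong X/F^{\delta+\epsilon}$.

An \emph{ideal} is a class $\mc S$ of scattered orders that contains the finite orders, is closed under finite sums, and is closed downwards under $\emb$. It partitions any order into convex \emph{$\mc S$-classes}, where $x\leq y$ are in the same class if $[x,y]\in\mc S$. The orders with finitely many $\mc S$-classes form an ideal $\mc S^+$, and $\mc S^{+n}$ denotes the $n$-th iterate of this operation. For $\delta\geq1$ the orders of rank less than $\delta$ form an ideal $\mc R_\delta$, and $\mc R_\delta^+=\mc R_{\delta+1}$.

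Whenever $\lambda$ is a limit ordinal, we write $\lambda=\mu+\theta$, where $\theta$ is the last term of the Cantor normal form of $\lambda$. Then $\mu$ is zero or a limit, $\theta$ is closed under $\#$, and $\delta+g<\lambda$ for all $\delta<\lambda$ and $g<\theta$. We fix a fundamental sequence $1\leq\theta_0<\theta_1<\cdots$ for $\theta$.

\subsection{Rays}

A \emph{cut} $c$ is a partition into a nonempty lower part and a nonempty upper part. We write $x<c$, $[x,c)$, and $(c,x]$ with the obvious meaning. An \emph{ascending ray} is a convex set $R$ with a least and no greatest element. Its \emph{tails} are the sets $\{y\in R: y\geq x\}$ for $x\in R$. \emph{Descending rays} and their tails are defined symmetrically.

A \emph{subdivision} of an interval $[x_0,x_k]$ is a sequence of points and cuts $x_0<c_0<x_1<\dots<c_{k-1}<x_k$ such that each of the \emph{pieces} $[x_i,c_i)$ and $(c_i,x_{i+1}]$ is a singleton or a ray. Call a property of rays \emph{eventual in $X$} if it passes to tails and every ray in $X$ has a tail with this property.

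\begin{lemma}\label{lem:sub}
If a property is eventual in an interval $X$, then $X$ has a subdivision all of whose rays have that property. Consequently, an order belongs to an ideal $\mc S$ if each of its rays has a tail in $\mc S$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of $x$ such that $[\min X,x]$ has such a subdivision. Then $\min X\in Z$. If $\max X\notin Z$, let $c$ be the cut whose lower part is the downward closure of $Z$. Choose $x\in Z$ and $y>c$ so close to $c$ that each of $[x,c)$ and $(c,y]$ is a singleton or a ray with the property. Then $y\in Z$, a contradiction. For the second claim, add endpoints to the order.
\end{proof}

\begin{definition}\label{def:slim}
Let $\lambda$ be a limit ordinal and $\gamma<\lambda$. A descending ray is \emph{$\gamma$-regular} if for each of its subintervals $I$, we have $\rk(I)<\lambda$ and $I/F^\gamma$ is well-ordered. For an ascending ray we require instead that $\rk(I)<\lambda$ and $I/F^\gamma$ is reverse well-ordered.

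A scattered order is \emph{$\lambda$-tame} if each of its rays has a tail that is $\gamma$-regular for some $\gamma<\lambda$. Let $\mc T_\lambda$ be the class of $\lambda$-tame orders. An order of rank $\lambda+n$, where $1\leq n<\omega$, is \emph{slim} if it belongs to $\mc T_\lambda^{+n}$.
\end{definition}

Regularity persists when $\gamma$ increases. An embedding sends a ray onto a set whose convex hull is a ray of the same direction, so $\mc T_\lambda$ is an ideal. By Lemma~\ref{lem:sub}, $\mc R_\lambda\subseteq\mc T_\lambda\subseteq\mc R_{\lambda+1}$. Since rank and slimness are defined by ideals, $d(L)$ is invariant under $\approx$.

Let $R$ and $S$ be rays of the same direction. We say that $S$ \emph{absorbs} $R$ if every subinterval of $R$ embeds into a subinterval of every tail of $S$.

\begin{theorem}[Laver~\cite{Lav71}, Nash-Williams~\cite{NW68}]\label{thm:wqo}
Let $s_0,s_1,\dots$ be transfinite sequences of countable scattered orders. There are $j<k$ and a strictly increasing map $\pi$ from the indices of $s_j$ to those of $s_k$ such that $s_j(i)\emb s_k(\pi(i))$ for all $i$.
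\end{theorem}

In particular, scattered orders are well-quasi-ordered. So in any $\omega$-sequence of them, almost every member embeds into infinitely many others. Hence \emph{absorbing itself is an eventual property in every scattered order}.

\subsection{Signed trees}

A \emph{signed tree} is a nonempty well-founded tree $T\subseteq\omega^{<\omega}$ whose nodes carry signs $+$ and $-$. A \emph{term} is a signed tree or the symbol $\bullet$. The \emph{components} of $T$ are $\bullet$ and the subtrees $T_{\langle i\rangle}$ rooted at the children of the root. We identify terms with orders. The term $\bullet$ is a single point. If the root of $T$ has sign $+$, then $T$ is the ascending ray
\[
\sum_{k\in\omega}\Big(\bullet+\sum_{i\leq k,\ \langle i\rangle\in T}T_{\langle i\rangle}\Big).
\]
If the sign is $-$, the same \emph{summands} are arranged from right to left.

Every component occurs infinitely often as a summand. So a signed tree embeds into each of its tails, and a term that embeds into a finite sum embeds into one of its parts. A signed tree has rank at most $\delta$ if and only if all its components have rank less than $\delta$. In particular, a term of rank at most $\delta$ is a single $F^\delta$-class. We use Montalb\'an's theorem in the form in which it is proved.

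\begin{theorem}[Montalb\'an~\cite{Mon05}]\label{thm:mon}
Every scattered order whose rank is a computable ordinal is bi-embeddable with a finite sum of computable terms.
\end{theorem}

Computable ordinals are identified with notations in a fixed system. As in~\cite{AK00}, $\Delta^0_{1+\xi}$ means computable in the $\xi$-th jump, and $\Sigma^0_{1+\xi}$ means c.e.\ in it. For a limit $\lambda$, a computable conjunction of statements of levels below $\lambda$ is $\Pi^0_\lambda$. A cut is $\Delta^0_\xi$ if its lower part is. Being a $\Delta^0_\xi$ index of a cut is a $\Pi^0_{\xi+1}$ property.

\section{Upper bounds}\label{sec:upper}

The result of this section needs only an embedding in one direction.

\begin{theorem}\label{thm:upper}
Let $B$ be an infinite scattered order whose rank is a computable ordinal, and let $A\emb B$. Then some embedding of $A$ into $B$ is $\Delta^0_{1+d(B)}$ relative to $A\oplus B$.
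\end{theorem}

Throughout the section we work with intervals and cuts of one order $W$, and all complexity classes are relative to $W$.

\subsection{Matchings}

A \emph{matching} from an interval $X$ to an interval $Y$ consists of a subdivision $x_0<c_0<\dots<x_k$ of $X$, points $y_0<\dots<y_k$ of $Y$, and cuts $y_i<e_i\leq e_i'<y_{i+1}$. We pair $[x_i,c_i)$ with $[y_i,e_i)$, and $(c_i,x_{i+1}]$ with $(e_i',y_{i+1}]$. Each pair must consist of two singletons, or of two rays of which the second absorbs the first.

\begin{lemma}\label{lem:match}
\begin{enumerate}
\item A matching yields an embedding $X\emb Y$. The embedding can be computed from the cuts, together with a procedure which, given subintervals $I$ and $J$ of two paired rays, halts exactly when $I\emb J$ and then provides an embedding.
\item Suppose that $X\emb Y$, that $Y$ is scattered, and that some property is eventual in $X$ and in $Y$. Then there is a matching all of whose rays have this property.
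\end{enumerate}
\end{lemma}
\begin{proof}
(1) Send $x_i$ to $y_i$. For paired ascending rays $R$ and $S$, enumerate a cofinal sequence $x_i=a_0<a_1<\cdots$ in $R$. Search for subintervals $y_i<J_0<J_1<\cdots$ of $S$ with $[a_j,a_{j+1}]\emb J_j$, and use these embeddings on the sets $(a_j,a_{j+1}]$. Descending rays are symmetric.

(2) Let $f\colon X\emb Y$. Apply Lemma~\ref{lem:sub} to the following condition on $R$: it absorbs itself, and both $R$ and the convex hull of $f(R)$ have the given property. Pair each piece with the convex hull of its image.
\end{proof}

\begin{definition}
An ideal $\mc S$ is \emph{solvable at level $\xi$} if the following hold.
\begin{enumerate}
\item[(a)] The set of intervals in $\mc S$ is $\Pi^0_{\xi+1}$.
\item[(b)] There is a partial $\Delta^0_\xi$ function which, on intervals $X,Y\in\mc S$, halts exactly when $X\emb Y$ and then returns a $\Delta^0_\xi$ index of an embedding.
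\item[(c)] Every cut lying in an interval from $\mc S^+$ is $\Delta^0_\xi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:step}
Suppose that $\mc S$ is solvable at level $\xi$. Then the set of intervals in $\mc S^+$ is $\Sigma^0_{\xi+2}$, and $\mc S^+$ is solvable at level $\xi+2$. If $X,Y\in\mc S^+$ are intervals and $X\emb Y$, then there is a $\Delta^0_\xi$ embedding.
\end{lemma}
\begin{proof}
In an interval from $\mc S^+$, having all subintervals in $\mc S$ is an eventual property of rays. By Lemma~\ref{lem:sub} and (c), an interval is in $\mc S^+$ exactly when it has a subdivision with $\Delta^0_\xi$ cuts such that all subintervals of the pieces are in $\mc S$. This is a $\Sigma^0_{\xi+2}$ condition.

By Lemma~\ref{lem:match}, intervals $X,Y\in\mc S^+$ satisfy $X\emb Y$ exactly when there is a matching with $\Delta^0_\xi$ cuts such that all subintervals of its rays are in $\mc S$. Given the points and the indices of the cuts, this condition is $\Pi^0_{\xi+1}$, since by (b) absorption has the form $\forall\,\exists\,\Sigma^0_\xi$. So a $\Delta^0_{\xi+2}$ search finds such a matching if there is one, and Lemma~\ref{lem:match}(1) turns it into a $\Delta^0_\xi$ embedding.

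Finally, consider a cut in an interval from $\mc S^{+2}$. Either it lies in an interval from $\mc S^+$, or it separates two adjacent $\mc S^+$-classes, both of which are $\Sigma^0_{\xi+2}$. In either case it is $\Delta^0_{\xi+2}$.
\end{proof}

\begin{lemma}\label{lem:rank}
For every computable $\delta\geq1$, the set of intervals in $\mc R_\delta$ is $\Sigma^0_{2\delta}$, and $\mc R_\delta$ is solvable at level $2\delta$. The indices for this set and for \textup{(b)} can be found effectively from $\delta$ and an index of $W$.
\end{lemma}
\begin{proof}
We use effective transfinite recursion. Finiteness is $\Sigma^0_2$, and one jump lists the elements of a finite interval. Successor steps are given by Lemma~\ref{lem:step}. At a limit $\delta$, search for $\delta'<\delta$ with $X,Y\in\mc R_{\delta'}$ and run the procedure for $\delta'$. For $\delta=1$ and for limit $\delta$, condition (c) follows as in the last paragraph of the preceding proof.
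\end{proof}

Applying this to $1+X+1+Y+1$, we see that for orders given by indices,
\begin{equation}\label{eq:emb}
\text{``$\rk(Y)\leq\delta$ and $X\emb Y$'' is $\Sigma^0_{2\delta+2}$, uniformly in $\delta$.}
\end{equation}

\subsection{Tame orders}

Fix a computable limit ordinal $\lambda=\mu+\theta$ and write $\mc T=\mc T_\lambda$. Call a cut \emph{low} if it is $\Delta^0_\xi$ for some $\xi<\lambda$. A low cut is given by $\xi$ and an index, and a \emph{low ray} by its endpoint and a low cut. Below, $\gamma$ ranges over the nonzero ordinals with $\mu\leq\gamma<\lambda$.

Written out directly, absorption between regular rays is $\Pi^0_{\lambda+1}$. The next proposition saves a jump. We postpone its proof to Subsection~\ref{sub:abs}.

\begin{proposition}\label{prop:abs}
Uniformly in $\gamma$, there is a $\Pi^0_\lambda$ relation which, for low $\gamma$-regular rays $R$ and $S$ of the same direction, holds if and only if $S$ absorbs $R$.
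\end{proposition}

For an interval $I$, let $V_\gamma(I)$ say that the upper part of every low cut of $I$ has a first $F^\gamma$-class. This is a $\Pi^0_\lambda$ statement, and it holds if $I/F^\gamma$ is well-ordered. Let $V^*_\gamma(I)$ be its mirror image.

\begin{lemma}\label{lem:low}
Let $I$ be a tame interval.
\begin{enumerate}
\item Every cut of $I$ is low.
\item If $V_\gamma(I)$ holds, then $I/F^\gamma$ is well-ordered and $\rk(I)<\lambda$. The symmetric statement holds for $V_\gamma^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:rank} we may assume that the cut $c$ lies in no interval of rank less than $\lambda$. Suppose that $\rk(c,b]<\delta<\lambda$ for some $b>c$. For $x\leq b$ we then have $x>c$ if and only if $xF^\delta b$, so $c$ is low. The same argument applies on the left of $c$.

In the remaining case there are $\gamma$-regular rays $[a,c)$ and $(c,b]$ all of whose tails have rank at least $\lambda$. We claim that $x\in[a,b]$ lies below $c$ exactly when some element of $[x,b]/F^\gamma$ other than the last has no immediate successor. If $x>c$, this quotient is well-ordered, so there is no such element. If $x<c$, choose $x'\in[x,c)$ with $[x,x']/F^\gamma$ infinite. This is an infinite reverse well-order with a least element, so it contains such an element. Hence $c$ is low.

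(2) By (1), $I/F^\gamma$ has no infinite descending sequence. So every descending ray in $I$ has a tail inside one $F^\gamma$-class. Every ascending ray has a $\gamma'$-regular tail with $\gamma'\geq\gamma$. Modulo $F^{\gamma'}$, the subintervals of this tail are both well-ordered and reverse well-ordered, hence finite. So every ray has a tail in $\mc R_\lambda$, and Lemma~\ref{lem:sub} applies.
\end{proof}

\begin{proposition}\label{prop:tame}
The ideal $\mc T$ is solvable at level $\lambda+1$.
\end{proposition}
\begin{proof}
Call a low ray \emph{apparently $\gamma$-regular} if all its subintervals satisfy $V_\gamma$ (for a descending ray) or $V^*_\gamma$ (for an ascending ray). This is $\Pi^0_\lambda$. Call an interval \emph{apparently tame} if for some $\gamma$ it has a subdivision with low cuts whose rays are apparently $\gamma$-regular. This is $\Sigma^0_{\lambda+1}$. By Lemmas~\ref{lem:sub} and~\ref{lem:low}, tame intervals are apparently tame.

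(a) We claim that $X$ is tame if and only if it is apparently tame and every subinterval satisfying some $V_\gamma$ or $V^*_\gamma$ has rank less than $\lambda$. The second condition is $\Pi^0_{\lambda+1}$, so the claim gives (a). Both conditions are necessary by Lemma~\ref{lem:low}. Suppose that they hold, and take a witnessing subdivision. The subintervals of its pieces have rank less than $\lambda$, so they are tame. By Lemma~\ref{lem:low}(2), its rays are $\gamma$-regular. Hence $X$ is tame.

(b) Given tame $X$ and $Y$, search for $\gamma$ and for the data of a matching with low cuts. We require that all its rays be apparently $\gamma$-regular and that paired rays satisfy the relation of Proposition~\ref{prop:abs}. These conditions are $\Pi^0_\lambda$, so the search is $\Delta^0_{\lambda+1}$. If $X\emb Y$, it succeeds by Lemmas~\ref{lem:match}(2) and~\ref{lem:low}(1). If it succeeds, then the rays are $\gamma$-regular by Lemma~\ref{lem:low}(2), so we have found a true matching. Lemma~\ref{lem:match}(1) and the procedure for $\mc R_\lambda$ then give a $\Delta^0_\lambda$ embedding.

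(c) Let $c$ lie in an interval from $\mc T^+$. By Lemma~\ref{lem:low}(1) we may assume that it lies in no tame interval. Then there are $a<c<b$ such that all subintervals of $[a,c)$ and of $(c,b]$ are tame. If $a$ and $b$ can be chosen so that all these subintervals have rank less than $\lambda$, then $c$ separates two adjacent $F^\lambda$-classes and is $\Delta^0_\lambda$.

Otherwise, on one side of $c$ there are tame intervals of rank $\lambda$ arbitrarily close to $c$. No interval containing $c$ is apparently tame, since one of its pieces would contain such an interval, contrary to Lemma~\ref{lem:low}(2). So for $x\in[a,b]$, we have $x<c$ if and only if $[a,x]$ is apparently tame, and $x>c$ if and only if $[x,b]$ is apparently tame. Thus $c$ is $\Delta^0_{\lambda+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $W=(1+A+1)+(1+B+1)$. An embedding of the first summand into the second restricts to an embedding of $A$ into $B$. If $\rk(B)=\alpha$, both summands lie in $\mc R_\alpha^+$. Lemmas~\ref{lem:step} and~\ref{lem:rank} give a $\Delta^0_{2\alpha}$ embedding, which suffices unless $B$ is slim.

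Suppose that $B$ is slim of rank $\lambda+n$. By Proposition~\ref{prop:tame} and Lemma~\ref{lem:step}, the ideal $\mc T_\lambda^{+(n-1)}$ is solvable at level $\lambda+2n-1$. Both summands lie in $\mc T_\lambda^{+n}$, so Lemma~\ref{lem:step} gives a $\Delta^0_{\lambda+2n-1}$ embedding. \qed

\subsection{Proof of Proposition~\ref{prop:abs}}\label{sub:abs}

The idea is to bound in advance the number of $F^\gamma$-classes that an embedding of a given term has to meet.

A \emph{marking} of an order is a partition into convex classes that form a well-ordered sequence. Its \emph{length} is the order type of this sequence. A set \emph{meets fewer than $\omega^g$ classes} if the classes it meets have order type less than $\omega^g$. For a term $\sigma$, a marked order $Y$, and $g\geq1$, write $\sigma\preceq_g Y$ if the image of some embedding $\sigma\emb Y$ meets fewer than $\omega^g$ classes. This relation is preserved when the marking is made coarser. For terms $\sigma,\tau$ and $g,h\geq 1$, let
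\[
\Phi(\sigma,g;\tau,h)\iff \sigma\preceq_g\tau \text{ for every marking of $\tau$ of length less than $\omega^h$}.
\]
We use three elementary facts.
\begin{enumerate}
\item[(M1)] A marked descending ray has a tail inside one class. An ascending ray marked with length less than $\omega^g$ has a tail inside one class, or else a tail of length $\omega^{g_0}$ with $1\leq g_0<g$. In the latter case the subintervals of this tail meet fewer than $\omega^{g_0}$ classes.
\item[(M2)] An $\omega$-sum of ordinals less than $\omega^{g_0}$ is at most $\omega^{g_0}$.
\item[(M3)] Finitely many markings of length less than $\omega^h$ have a common refinement of length less than $\omega^h$. Indeed, the natural sum of the indices of the classes is strictly increasing on the refinement.
\end{enumerate}

\begin{lemma}\label{lem:exists}
For every term $\sigma$ there is $g<\theta$ with $\Phi(\sigma,g;\sigma,\theta)$.
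\end{lemma}
\begin{proof}
Suppose not. Choose markings $s_0,s_1,\dots$ of $\sigma$, each of length less than $\omega^\theta$, as follows. Given the earlier ones, take $g<\theta$ such that their lengths are less than $\omega^g$, and let $s_k$ witness the failure of $\Phi(\sigma,g;\sigma,\theta)$. Regard each marking as the sequence of its classes. Theorem~\ref{thm:wqo} gives $j<k$ and a self-embedding of $\sigma$ that sends each class of $s_j$ into one class of $s_k$. This contradicts the choice of $s_k$.
\end{proof}

\begin{lemma}\label{lem:Phi}
There is $m\in\omega$ such that for computable terms of rank at most $\delta<\lambda$ and for $g,h\leq\theta$, the relation $\Phi$ is $\Delta^0_{m\cdot(\delta+1)}$, uniformly in $\delta$.
\end{lemma}
\begin{proof}
Suppose that $\tau$ is $\bullet$ or descending, or that $h=1$. Then every marking under consideration has a class containing a copy of $\tau$. So $\Phi(\sigma,g;\tau,h)$ just says that $\sigma\emb\tau$.

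Now let $\tau$ be ascending and $h>1$. We claim that $\Phi(\sigma,g;\tau,h)$ holds if and only if for every $h_0$ with $1\leq h_0<h$, one of the following is true.
\begin{enumerate}
\item[(i)] $\Phi(\sigma,g;\tau',h_0)$ holds for some component $\tau'$ of $\tau$.
\item[(ii)] $\sigma$ is ascending, and there is $g_0$ with $1\leq g_0<g$ such that for every component $\sigma'$ of $\sigma$ there is a component $\tau'$ of $\tau$ with $\Phi(\sigma',g_0;\tau',h_0)$.
\end{enumerate}

Assume this condition, and mark $\tau$ with length less than $\omega^h$. By (M1) there is $h_0$ with $1\leq h_0<h$ such that almost all summands of $\tau$ meet fewer than $\omega^{h_0}$ classes. If (i) holds for $h_0$, embed $\sigma$ into one of these summands. If (ii) holds, embed the summands of $\sigma$ one after another into suitable summands of $\tau$, and use (M2).

Conversely, suppose that (i) and (ii) fail for $h_0$. List the pair $(\sigma,g)$ first, and then all pairs $(\sigma',g_0)$ with $\sigma'$ a component of $\sigma$ and $1\leq g_0<g$. Let $\tau_0,\tau_1,\dots$ be the summands of $\tau$. By (M3), we can mark $\tau_k$ with length less than $\omega^{h_0}$ so that for each of the first $k+1$ pairs $(\sigma',g_0)$,
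\begin{equation}\label{eq:worst}
\sigma'\preceq_{g_0}\tau_k \quad\text{implies}\quad \Phi(\sigma',g_0;\tau_k,h_0).
\end{equation}
Together these markings give a marking of $\tau$ of length at most $\omega^{h_0}<\omega^h$. Suppose that $f$ witnesses $\sigma\preceq_g\tau$ for it.

If the image of $f$ meets finitely many summands, then $f$ sends a copy of $\sigma$ into one summand, and \eqref{eq:worst} gives (i). Otherwise $\sigma$ is ascending and $f$ is cofinal. By (M1) there is $g_0$ with $1\leq g_0<g$ such that the images of almost all summands of $\sigma$ meet fewer than $\omega^{g_0}$ classes. Each such image meets finitely many $\tau_k$. Hence every component $\sigma'$ satisfies $\sigma'\preceq_{g_0}\tau_k$ for arbitrarily large $k$, and \eqref{eq:worst} gives (ii). Both cases are contradictory, so the claim is proved.

We have defined $\Phi$ by recursion on $\rk(\tau)$, with a bounded number of quantifiers at each step. By~\eqref{eq:emb}, the base clauses are $\Sigma^0_{2\rk(\tau)+2}$. The lemma follows by effective transfinite recursion.
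\end{proof}

\begin{lemma}\label{lem:prec}
Consider computable terms $\sigma$ and intervals $Y$ such that $Y/F^\gamma$ is well-ordered, marked by their $F^\gamma$-classes. For these, $\sigma\preceq_gY$ is given by a $\Sigma^0_{2\gamma+2+2g}$ formula, uniformly in $\gamma$ and $g<\theta$.
\end{lemma}
\begin{proof}
The case $\sigma=\bullet$ is trivial. Otherwise $\sigma\preceq_gY$ holds if and only if $Y$ contains a ray $S$ of the direction of $\sigma$ with one of the following properties.
\begin{enumerate}
\item[(i)] $S$ lies in one class, and every component of $\sigma$ embeds into a subinterval of every tail of $S$.
\item[(ii)] $S$ is ascending, and there is $g_0$ with $1\leq g_0<g$ such that for every component $\sigma'$, every tail of $S$ has a subinterval $Y'$ with $\sigma'\preceq_{g_0}Y'$.
\end{enumerate}
Sufficiency follows from (M2). For necessity, apply (M1) to $\sigma$ with the marking pulled back along an embedding, and let $S$ be the convex hull of the image of the resulting tail.

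Every cut of $Y$ lies inside an $F^\gamma$-class or immediately below one, so it is $\Delta^0_{2\gamma+1}$ by Lemma~\ref{lem:rank}. We may therefore quantify over $S$ by indices. In (i) the subintervals have rank less than $\gamma$, so \eqref{eq:emb} applies. Recursion on $g$ gives the stated bound.
\end{proof}

We can now prove the proposition. By symmetry, let $R$ and $S$ be descending. Consider the following statement.
\begin{quote}
For all $\delta<\lambda$ and $1\leq g<\theta$, all computable terms $\sigma$ of rank at most $\delta$, all subintervals $I$ of $R$, and all tails $S'$ of $S$: if $\rk(I)\leq\delta$, $\sigma\emb I$, and $\Phi(\sigma,g;\sigma,\theta)$, then $\sigma\preceq_gY$ for some subinterval $Y$ of $S'$.
\end{quote}
Being an index of a term of rank at most $\delta$ is defined by recursion on $\delta$ with boundedly many quantifiers per step. Also $m\cdot(\delta+1)<\lambda$ and $2\gamma+2+2g<\lambda$. So by~\eqref{eq:emb} and Lemmas~\ref{lem:Phi} and~\ref{lem:prec}, each instance has a level below $\lambda$ that we can compute. Hence the statement is $\Pi^0_\lambda$.

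Suppose that $S$ absorbs $R$, and take an instance whose hypotheses hold. There is an embedding $f$ of $\sigma$ into a subinterval $Y$ of $S'$. Since $\gamma\geq\mu$ and $\rk(Y)<\lambda$, the ordinal $Y/F^\gamma$ is less than $\omega^\theta$. Pull this marking back along $f$. Then $\Phi(\sigma,g;\sigma,\theta)$ provides a self-embedding of $\sigma$ whose composition with $f$ witnesses $\sigma\preceq_gY$.

Conversely, suppose that the statement holds, and let $I$ be a subinterval of $R$. By Theorem~\ref{thm:mon}, $I$ is bi-embeddable with a finite sum of computable terms. By Lemma~\ref{lem:exists}, the statement applies to each of these terms, so each embeds into a subinterval of every tail of $S$. Therefore $I$ does too. \qed

\section{Lower bounds}\label{sec:lower}

This section proves the following theorem. Together with Theorem~\ref{thm:upper} it yields Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
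Let $L$ be an infinite computable scattered order. There are computable $A,G\approx L$ such that every embedding of $A$ into $G$ computes $\mathbf 0^{(d(L))}$.
\end{theorem}

We first find a suborder of $L$ of a simple form, and then use it to code a fast-growing function. The proof of the coding theorem is given in Subsection~\ref{sub:inv}.

\subsection{Unavoidable suborders}

For a limit ordinal $\lambda=\mu+\theta$, put
\[
N_\theta=\dots+\omega^{\theta_1}+\omega^{\theta_0},\qquad
Q_\theta=\dots+\omega^{\theta_1}\cdot\omega^*+\omega^{\theta_0}\cdot\omega^*.
\]
Let $\mc P_0=\{1\}$. Let $\mc P_\lambda$ consist of the products $P\cdot M$, where $P\in\mc P_\mu$ and $M$ is $\omega^\theta$, $N_\theta$, or the reverse of one of them. Define $\mc Q_\lambda$ in the same way, still with $P\in\mc P_\mu$, but with $Q_\theta$ in place of $N_\theta$. These sets are finite and closed under reversal.

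Part (2) of the next lemma is a version of Montalb\'an's description~\cite{Mon06} of the minimal orders of a given rank.

\begin{lemma}\label{lem:unavoid}
Let $X$ be scattered and let $\lambda$ be a limit ordinal.
\begin{enumerate}
\item Suppose that every scattered order outside an ideal $\mc S$ embeds a member of a finite set $\mc M$. If $X\notin\mc S^+$, then $X$ embeds $M\cdot\omega$ or $M\cdot\omega^*$ for some $M\in\mc M$.
\item If $X\notin\mc R_\lambda$, then $X$ embeds a member of $\mc P_\lambda$.
\item If $X\notin\mc T_\lambda$, then $X$ embeds a member of $\mc Q_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The order $X$ contains an ascending or descending sequence of disjoint intervals outside $\mc S$. Infinitely many of them embed the same $M$.

(2) We first show, by induction on $a\# b$, that a nonempty scattered order embedding neither $\omega^a$ nor $(\omega^b)^*$ has rank less than $a\# b$. For each ascending ray in it there are $a'<a$ and a tail none of whose subintervals embeds $\omega^{a'}$, since otherwise the ray would embed $\omega^a$. By induction, this tail has rank at most $a'\# b<a\# b$. Descending rays are symmetric, and Lemma~\ref{lem:sub} finishes the argument.

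Now use induction on $\lambda$. We claim that for $1\leq g<\theta$,
\begin{equation}\label{eq:dagger}
\rk(Y)\geq\mu+(g\# g)\ \Longrightarrow\ P\cdot\omega^g\emb Y \text{ or } P\cdot(\omega^g)^*\emb Y \text{ for some } P\in\mc P_\mu.
\end{equation}
Indeed, $Y/F^\mu$ embeds $\omega^g\cong2\cdot\omega^g$ or its reverse. So $Y$ contains disjoint intervals of rank at least $\mu$ arranged in type $\omega^g$ or $(\omega^g)^*$. Each embeds a member of $\mc P_\mu$, and every finite colouring of $\omega^g$ has a colour class of type $\omega^g$. This proves~\eqref{eq:dagger}.

If $X\notin\mc R_\lambda$, then by Lemma~\ref{lem:sub} it has a ray, say ascending, all of whose tails have rank at least $\lambda$. This ray contains subintervals $I_0<I_1<\cdots$ with $\rk(I_k)\geq\mu+(\theta_k\#\theta_k)$. By~\eqref{eq:dagger} and the pigeonhole principle, $X$ embeds $P\cdot\omega^\theta$ or $P\cdot N_\theta^*$ for some $P\in\mc P_\mu$.

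(3) Take a ray with no regular tail, say ascending. Suppose first that each of its tails has a subinterval of rank at least $\lambda$. By (2), $X$ embeds $P\cdot M\cdot\omega$ for some $P\cdot M\in\mc P_\lambda$. This suffices, since $\omega^\theta\emb N_\theta\cdot\omega$ and $Q_\theta^*\emb N_\theta^*\cdot\omega$.

Otherwise, for every $\gamma<\lambda$, every tail has a subinterval $I$ such that $I/F^\gamma$ contains an infinite ascending sequence. Such an $I$ contains an $\omega$-sum of intervals of rank at least $\gamma$. Taking $\gamma=\mu+(\theta_k\#\theta_k)$ and using~\eqref{eq:dagger}, we find $I_0<I_1<\cdots$ such that $I_k$ embeds $P_k\cdot\omega^{\theta_k}\cdot\omega$ or $P_k\cdot(\omega^{\theta_k})^*\cdot\omega$, with $P_k\in\mc P_\mu$. By the pigeonhole principle, $X$ embeds $P\cdot\omega^\theta$ or $P\cdot Q_\theta^*$ for some $P\in\mc P_\mu$.
\end{proof}

\subsection{Jump inversion}

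By a \emph{$D$-c.e.\ order} we mean a $D$-c.e.\ subset of $\mathbb Q$.

\begin{definition}
An order $M$ is an \emph{$(\epsilon,\xi)$-inverter} if for every set $D$ and all uniformly $D^{(\xi)}$-c.e.\ orders $(K_k)_{k\in\omega}$, there are uniformly $D$-c.e.\ orders $(C_k)_{k\in\omega}$ and $j\in\omega$ such that
\[
K_k\emb C_k/F^\epsilon\quad\text{and}\quad C_k\emb M\cdot(j+K_k+j)\quad\text{for all }k.
\]
\end{definition}

This property is preserved under reversal and when $\xi$ is decreased. If $M$ is an $(\epsilon,\xi)$-inverter and $M'$ is an $(\epsilon',\xi')$-inverter, then $M\cdot M'$ is an $(\epsilon+\epsilon',\xi+\xi')$-inverter. To see this, apply first $M'$ relative to $D^{(\xi)}$, and then $M$ relative to $D$.

\begin{theorem}\label{thm:inv}
Let $\theta$ be an infinite computable power of $\omega$.
\begin{enumerate}
\item $\omega$ is a $(1,2)$-inverter, and $\omega^\theta$ is a $(\theta,\theta+1)$-inverter.
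\item $N_\theta$ is a $(\theta,\theta)$-inverter, and $Q_\theta$ is a $(\theta,\theta+1)$-inverter.
\item For every set $D$ and every $D^{(\theta)}$-computable $p\colon\omega\to\theta$, there are uniformly $D$-c.e.\ well-orders $K_k$ with $\omega^{p(k)}\leq K_k<\omega^\theta$.
\end{enumerate}
\end{theorem}

Part (1) is a form of Ash's theorem on $\omega^\alpha\cdot K$~\cite{Ash91}, and (3) is close to a construction in~\cite[Section~3.3]{BRZ20}. We include their proofs because they come from the same construction as (2). By composition, the members of $\mc P_\lambda$ are $(\lambda,\lambda)$-inverters, and the members of $\mc Q_\lambda$ are $(\lambda,\lambda+1)$-inverters.

A function is \emph{$\mathbf d$-limitwise monotonic} if it is the pointwise limit of a nondecreasing, uniformly $\mathbf d$-computable sequence of functions.

\begin{proposition}[{\cite[Proposition~1]{BRZ20}}]\label{prop:mod}
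For every computable $\xi$ there is $f\colon\omega\to\omega$ such that every function dominating $f$ computes $\mathbf 0^{(\xi)}$. If $\xi=\xi'+1$, then $f$ is $\mathbf 0^{(\xi')}$-limitwise monotonic. If $\xi$ is a limit, then $f$ is $\mathbf 0^{(\xi)}$-computable.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\rk(L)=\lambda+n$, and let $f$ be the function of Proposition~\ref{prop:mod} for $d(L)$. By Theorem~\ref{thm:mon}, choose a sum $G\approx L$ of computable terms with as few terms as possible. Ideals are closed under finite sums, so we can write $G=U+\tau+V$ for a term $\tau$ of rank $\lambda+n$. If $\lambda>0$, $n\geq 1$, and $L$ is not slim, we can also ensure that $\tau\notin\mc T_\lambda^{+n}$. Reversing $L$ if necessary, assume that $\tau$ is ascending, with summands $\tau_0,\tau_1,\dots$.

It suffices to find uniformly c.e.\ orders $C_k$ such that
\begin{equation}\label{eq:goal}
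1+C_k+1\emb\tau\quad\text{and}\quad C_k\not\emb\tau_0+\dots+\tau_{f(k)}\quad\text{for all }k.
\end{equation}
Indeed, put $A_0=\sum_{k\in\omega}(C_k+\tau_k)$ and let $A$ be the natural computable presentation of $U+A_0+V$. Each $C_k$ embeds into a subinterval of every tail of $\tau$. So $A_0\approx\tau$ and $A\approx L$.

Let $\varphi\colon A\emb G$. If $\varphi$ sends some element of $A_0$ into $V$, then $\tau+V\emb V$. If it sends all of $A_0$ into $U$, then $U+\tau\emb U$. Either way $L\approx U+V$, contrary to the choice of $G$. So $\varphi$ sends a final segment of $A_0$ into $\tau$. Computably choose a point $a_k$ in the summand $\tau_k$ of $A_0$. For almost all $k$, let $q(k)$ be the index with $\varphi(a_k)\in\tau_{q(k)}$. Then $C_k\emb\tau_0+\dots+\tau_{q(k)}$ for almost all $k$, so $q$ dominates $f$ by~\eqref{eq:goal}. Hence $\varphi$ computes $\mathbf 0^{(d(L))}$.

\textsc{Case I.} Let $n\geq1$. Put $\beta=\lambda+n-1$ and write $d(L)=\xi+1$. By Lemma~\ref{lem:unavoid}, $\tau$ embeds a product $P\cdot Z_1\cdots Z_n$ with each $Z_i\in\{\omega,\omega^*\}$. Here $P\in\mc P_\lambda$ if $\lambda=0$ or $L$ is slim, and $P\in\mc Q_\lambda$ otherwise. In all cases $M=P\cdot Z_1\cdots Z_{n-1}$ is a $(\beta,\xi)$-inverter.

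Since $f$ is $\mathbf 0^{(\xi)}$-limitwise monotonic, the finite orders $K_k$ with $f(k)+2$ elements are uniformly $\mathbf 0^{(\xi)}$-c.e. Let $C_k$ be obtained from them by the inverter $M$. Then $1+C_k+1$ embeds into finitely many copies of $M$, and hence into $\tau$. The order $C_k$ has at least $f(k)+2$ classes modulo $F^\beta$. Each $\tau_i$ is a single $F^\beta$-class, so $\tau_0+\dots+\tau_{f(k)}$ has at most $f(k)+1$. This proves~\eqref{eq:goal}.

\textsc{Case II.} Let $n=0$ and $\lambda=\mu+\theta$. By Lemma~\ref{lem:unavoid}(2) there is $P\in\mc P_\mu$ such that $\tau$ embeds $P\cdot\omega^g$ for all $g<\theta$, or embeds $P\cdot(\omega^g)^*$ for all $g<\theta$. Assume the former. In the latter case one reverses the orders $K_k$ below.

By Lemma~\ref{lem:rank}, $\mathbf 0^{(\lambda)}$ computes ordinals $1\leq p(k)<\theta$ with
\[
\rk(\tau_0+\dots+\tau_{f(k)})<\mu+p(k).
\]
Theorem~\ref{thm:inv}(3) with $D=\emptyset^{(\mu)}$ gives uniformly $\mathbf 0^{(\mu)}$-c.e.\ well-orders $K_k$ with $\omega^{p(k)}\leq K_k<\omega^\theta$. Let $C_k$ be obtained from them by the $(\mu,\mu)$-inverter $P$. Then $1+C_k+1\emb P\cdot\omega^g$ for some $g<\theta$, and $\rk(C_k)\geq\mu+p(k)$. So \eqref{eq:goal} holds. \qed

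\subsection{Proof of Corollary~\ref{cor:all}}

(1) The embeddings between two computable orders are the paths through a computable tree. So every degree that is high for paths lies in the spectrum.

Conversely, let $T$ be an ill-founded computable tree. Let $T'$ consist of the strings $s$ such that the string with entries $\lfloor s(i)/2\rfloor$ lies in $T$. Order $T'$ lexicographically, with each string before its extensions. It contains a copy of the full binary tree, so it is not scattered. Thus a degree in the spectrum computes an embedding $\varphi\colon\mathbb Q\emb T'$.

Suppose that $x<y$ and that $\varphi(x)$ and $\varphi(y)$ extend $s$. For every $z\in(x,y)$, the string $\varphi(z)$ properly extends $s$, and its next entry is at most that of $\varphi(y)$. So we can find $x'<y'$ in $(x,y)$ whose images extend the same child of $s$. Iterating, $\varphi$ computes a path through $T'$, and hence one through $T$.

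(2) Non-scattered orders have no hyperarithmetic degree in their spectrum, and therefore have no degree of b.e.\ categoricity; see~\cite[Section~2.2]{BRZ20} and~\cite[Theorem~3.1]{BFRS21}. Finite orders have degree $\mathbf 0$. By Theorem~\ref{thm:main}, it remains to realize all possible values of $d$.

Observe that $M\in\mc S$ if and only if $M\cdot\omega\in\mc S^+$, for every ideal $\mc S$. For a limit $\lambda$, the order $\omega^\lambda$ is not $\lambda$-tame, whereas $\omega^\mu\cdot N_\theta$ is $\lambda$-tame of rank $\lambda$. So for $n\geq 1$ we have $d(\omega^n)=2n-1$, $d(\omega^\lambda)=\lambda$, $d(\omega^{\lambda+n})=\lambda+2n$, and $d(\omega^\mu\cdot N_\theta\cdot\omega^n)=\lambda+2n-1$. \qed

\subsection{Proof of Theorem~\ref{thm:inv}}\label{sub:inv}

We use Ash's metatheorem, which relativizes to any $D$. Let $\nu$ be a nonzero computable ordinal. Suppose that we are given c.e.\ sets of \emph{states} and \emph{instructions}, and a computable map $E$ from states to finite sets. Let $\mathbb P$ be a c.e.\ tree without dead ends, consisting of sequences $l_0u_1l_1u_2\dots$ in which states and instructions alternate, and which all start with the same $l_0$. Let $\leq_\xi$, for $\xi<\nu$, be uniformly c.e.\ preorders on states that shrink as $\xi$ grows, and suppose that $l\leq_0l'$ implies $E(l)\subseteq E(l')$.

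\begin{theorem}[{\cite[Theorem~14.1]{AK00}}]\label{thm:ash}
Assume the following extension property. Whenever $su\in\mathbb P$, the sequence $s$ ends in the state $l^0$, and
\begin{equation}\label{eq:chain}
l^0\leq_{\beta_0}l^1\leq_{\beta_1}\dots\leq_{\beta_{k-1}}l^k\quad\text{with }\nu>\beta_0>\dots>\beta_k,
\end{equation}
there is $l$ with $sul\in\mathbb P$ and $l^i\leq_{\beta_i}l$ for all $i\leq k$. Let $q$ be a $\Delta^0_\nu$ function with $s\,q(s)\in\mathbb P$ for every $s\in\mathbb P$ that ends in a state. Then $\mathbb P$ has a path $l_0u_1l_1\dots$ whose instructions are given by $q$ and for which $\bigcup_iE(l_i)$ is c.e., uniformly in an index of $q$.
\end{theorem}

\subsubsection*{Rewriting systems}
A \emph{rule} $a\to v$ replaces a letter $a$ by a nonempty word $v$. A \emph{system of length $\nu$} consists of a computable alphabet, a c.e.\ set of \emph{refining rules}, and uniformly c.e.\ sets of \emph{$\xi$-rules} for $\xi<\nu$. Write $w\sqsubseteq w'$, and call $w'$ a \emph{refinement} of $w$, if $w'$ arises from $w$ by finitely many refining rules. Write $w\leq_\xi w'$ if $\xi'$-rules with $\xi'\geq\xi$ are also allowed. The system is \emph{sound} if it has the following property.
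\begin{quote}
If $a\to v$ is a $\xi$-rule, $v\sqsubseteq b_1\dots b_r$, and $\xi'<\xi$, then there are letters $b_i'$ with $b_i\leq_{\xi'}b_i'$ and $a\sqsubseteq b_1'\dots b_r'$.
\end{quote}

A state is a nonempty finite set $E(l)\subseteq\mathbb Q$ whose points are labelled by letters. Applying $a\to v$ at a point $x$ puts the first letter of $v$ at $x$, and the other letters, in order, at new points between $x$ and the next point of the state. This defines $\sqsubseteq$ and $\leq_\xi$ on states.

\begin{lemma}\label{lem:chain}
In a sound system, for every chain~\eqref{eq:chain} there is $m\sqsupseteq l^0$ with $l^i\leq_{\beta_i}m$ for all $i\leq k$.
\end{lemma}
\begin{proof}
We first show that if $l\leq_\xi l'$ and $\xi'<\xi$, then $l'\leq_{\xi'}l''$ for some $l''\sqsupseteq l$. Use induction on the number of non-refining steps from $l$ to $l'$. Apply soundness to the last such step and to the part of $l'$ descending from it. This gives a state $l_1\geq_{\xi'}l'$ that is reached from $l$ with one non-refining step fewer. Now apply the induction hypothesis to $l_1$.

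Put $m^k=l^k$. Given $m^{i+1}\sqsupseteq l^{i+1}$, we have $l^i\leq_{\beta_i}m^{i+1}$. So there is $m^i\sqsupseteq l^i$ with $m^{i+1}\leq_{\beta_{i+1}}m^i$. Take $m=m^0$.
\end{proof}

\subsubsection*{The four systems}
We use letters $\sO_\delta$, and \emph{gap letters} $\sG_{\delta,\epsilon}$ and $\sJ_{\delta,\epsilon}$ for $1\leq\delta\leq\epsilon<\theta$. We call $\delta$ the \emph{level} and $\epsilon$ the \emph{depth}. Informally, $\sO_\delta$ stands for $\omega^\delta$, and $\sJ_{\delta,\epsilon}$ for $\omega^\delta+\omega^\epsilon\cdot\omega^*$. The letter $\sG_{\delta,\epsilon}$ stands for $\omega^\delta$ followed by an $\omega^*$-sum whose parts have unbounded ranks below $\theta$.

There is one system for each inverter $M$. Some of its letters are \emph{live}, and the others are \emph{dead}.
\[
\begin{array}{c|c|l|l}
M&\nu&\text{dead letters}&\text{live letters}\\ \hline
\omega&3&\sO_0&\sO_1\\
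\omega^\theta&\theta+1&\sO_\delta\ (\delta<\theta)&\sO_\theta\\
N_\theta&\theta&\sO_\delta\ (\delta<\theta)&\sG_{\delta,\epsilon}\\
Q_\theta&\theta+1&\sO_\delta\ (\delta<\theta),\ \sJ_{\delta,\epsilon}&\sG_{\delta,\epsilon}
\end{array}
\]
A nonempty word is \emph{$\xi$-large} if its last letter and all its gap letters have level at least $\xi$. The refining rules of a system are those of the following rules that use only its letters.
\begin{enumerate}
\item[(R1)] $a\to\sO_{\delta'}\,a$, where $\delta'$ is less than the level of $a$.
\item[(R2)] $\sG_{\delta,\epsilon}\to\sG_{\delta,\epsilon'}\,v$, where $\epsilon'\geq\epsilon$, and $v$ is empty or is an $\epsilon$-large word of dead letters.
\item[(R3)] $\sJ_{\delta,\epsilon}\to\sJ_{\delta,\epsilon}\,\sO_\epsilon$.
\end{enumerate}
Refinements of $\xi$-large words are $\xi$-large, and refining preserves the number of live letters.

The system for $\omega$ has the $2$-rule $\sO_1\to\sO_1\sO_1$, the $1$-rule $\sO_1\to\sO_0$, and the $0$-rule $\sO_0\to\sO_1$. The other three systems have the rules (S1) below. The system for $Q_\theta$ also has (S2) and (S3).
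\begin{enumerate}
\item[(S1)] $a\to v$ is a $\xi$-rule if $a$ and $v$ are $\xi$-large.
\item[(S2)] $a\to b$ is a $\xi$-rule if $a$ and $b$ are gap letters of equal level, both of depth at least $\xi$.
\item[(S3)] $\sG_{\delta,\epsilon}\to\sG_{\delta,\epsilon}\sG_{\epsilon,\epsilon}$ is a $\theta$-rule.
\end{enumerate}

\begin{lemma}
All four systems are sound.
\end{lemma}
\begin{proof}
In the system for $\omega$, a refinement of $\sO_1\sO_1$ becomes a refinement of $\sO_1$ when its first $\sO_1$ is changed to $\sO_0$ by the $1$-rule. The $1$-rule is undone by the $0$-rule.

(S1) The word $b_1\dots b_r$ is $\xi$-large. Using (S1), change $b_r$ to $a$, and change every other letter of level at least $\xi'$ to $\sO_{\xi'}$. The remaining letters are of the form $\sO_\delta$ with $\delta<\xi'$. The result arises from $a$ by (R1).

(S2) A refinement of $b$ has the form $o\,b'\,v$. Here $o$ consists of letters $\sO_{\delta'}$ with $\delta'$ below the level of $a$. The letter $b'$ is a gap letter with the level of $a$ and depth at least $\xi$, and $v$ is empty or $\xi$-large. Change $b'$ to $a$ by (S2). Let $\epsilon\geq\xi$ be the depth of $a$. If $v$ is nonempty, change it to a refinement of $\sO_\epsilon$ as in the previous paragraph. Since $a\sqsubseteq a\,\sO_\epsilon$, the result is a refinement of $a$.

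(S3) A refinement of $\sG_{\delta,\epsilon}\sG_{\epsilon,\epsilon}$ has the form $o\,\sG_{\delta,\epsilon_1}v$. Here $o$ is as before, and $v$ is $\epsilon$-large with exactly one live letter $\sG_{\epsilon,\epsilon_2}$. Raise the depth of this letter to some $\epsilon_3\geq\xi'$ by (R2), and change it to $\sJ_{\epsilon,\epsilon_3}$ by (S2). Now $v$ is an $\epsilon$-large word of dead letters. So the result arises from $\sG_{\delta,\epsilon}$ by (R1) and (R2).
\end{proof}

An \emph{insertion} at a live letter is a replacement $\sO_1\to\sO_1\sO_1$, $\sO_\theta\to\sO_\theta\sO_\theta$, or $\sG_{\delta,\epsilon}\to\sG_{\delta,\epsilon}\sG_{\epsilon',\epsilon'}$ with $\epsilon'\geq\epsilon$, according to the system. For every $\beta<\nu$, every live letter admits an insertion that is a $\leq_\beta$-move. For $\omega$, $\omega^\theta$, and $Q_\theta$ there is an insertion which is a rule of the top level. For $N_\theta$, take $\epsilon'\geq\max(\epsilon,\beta)$, produce $\sO_{\epsilon'}$ by (R2), and change it to $\sG_{\epsilon',\epsilon'}$ by (S1).

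\subsubsection*{The construction}
The initial state has one point, labelled $\sO_1$, $\sO_\theta$, or $\sG_{1,1}$. Instructions are natural numbers. In $\mathbb P$, the state $l_s$ must arise from $l_{s-1}$ and $u_s$ in three phases.
\begin{enumerate}
\item Apply finitely many refining rules.
\item Make an insertion at the $u_s$-th live letter, counting from $1$, if there is such a letter.
\item Apply (R1) to every letter of positive level $\delta$, with $\delta'$ the predecessor of $\delta$ or the $s$-th term of its fundamental sequence. Apply (R2) to every $\sG_{\delta,\epsilon}$, with $v=\sO_{\max(\epsilon,\theta_s)}$.
\end{enumerate}
The extension property holds. Given~\eqref{eq:chain}, pass to the refinement of Lemma~\ref{lem:chain}, make the required insertion as a $\leq_{\beta_0}$-move, and carry out the third phase.

Let $K=1+K_k$, enumerated by a $\Delta^0_\nu(D)$ procedure with its least element first and at most one new element per stage. If the new element at stage $s$ comes immediately after the $i$-th element enumerated so far, in the order of $K$, let $u_s=i$. If there is no new element, let $u_s=0$. Theorem~\ref{thm:ash} gives a path for which $C=\bigcup_sE(l_s)$ is $D$-c.e., uniformly in $k$. The live letters along the path correspond to the elements of $K$, in the same order.

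A dead letter is only ever refined, and its descendants occupy a convex subset of $C$. By the third phase and induction on $\delta$, this set has type $\omega^\delta$ for $\sO_\delta$. For $\sJ_{\delta,\epsilon}$ it embeds into $\omega^\delta+\omega^\epsilon\cdot\omega^*$. Also by the third phase, every point of $C$ descends from a dead letter produced directly by a live one.

For $M=\omega$ or $M=\omega^\theta$, each live letter produces a convex set of type $M$. So $C\cong M\cdot K$, which proves (1).

Let $M$ be $N_\theta$ or $Q_\theta$. Assign each dead letter produced by a live letter to the nearest live letter on its right, or to $\infty$ if there is none. This assignment never changes, since new live letters appear only immediately to the right of live letters. It partitions $C$ into convex sets $C^y$, ordered like the elements $y\in K\cup\{\infty\}$.

The set $C^y$ grows in two ways. At its right end it receives the letters produced by $y$ under (R1), which contribute $\omega^\delta$, where $\delta$ is the level of $y$. At its left end it receives the words produced under (R2) by the current live neighbour of $y$ on the left. So $C^y$ is a finite or $\omega^*$-sum of orders each of which embeds into a subinterval of every tail of $M$. Hence $C^y\emb M$, and $C\emb M\cdot(K+1)$.

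For $x\in K$, let $\iota(x)$ be the point at which its letter was created. No other live letter ever lies between $\iota(x)$ and the current position of $x$. So if $x<y$, then $\iota(x)<\iota(y)$, and from some stage on the words produced by $x$ under (R2) lie between these two points. By the third phase, $[\iota(x),\iota(y)]$ embeds $\omega^\epsilon$ for all $\epsilon<\theta$. Thus $K\emb C/F^\theta$, which proves (2).

For (3), use the system for $\omega^\theta$ without its $\theta$-rules. It has length $\theta$, and it is sound by the same proof. Let the first instruction be $p(k)$. In place of an insertion, it requires that the live letter $\sO_\theta$ be changed to some $\sO_\delta$ with $p(k)\leq\delta<\theta$. By (S1) this is a $\leq_{\beta_0}$-move if we take $\delta\geq\beta_0$, so the extension property still holds. Later instructions are ignored. The state $l_1$ has only dead letters, one of which has level at least $p(k)$. Therefore $C$ is a well-order with $\omega^{p(k)}\leq C<\omega^\theta$. \qed

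\end{document}
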